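\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf On the existence and stability of steadily rotating\\ vortex configurations in trapped Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reduced ordinary differential equations (ODEs) predict that a harmonically trapped condensate supports stable off-center vortices, and that a symmetric pair of co-rotating vortices loses its stability to an asymmetric pair. We prove such statements for the Gross--Pitaevskii equation itself in the Thomas--Fermi limit $\eps\to0$. We describe the energy minimizers at every positive non-integer angular momentum. For any number of vortices at distances of order $|\log\eps|^{-1/4}$, we derive a reduced energy and show that its strict constrained minima give orbitally stable sets of rotating solutions. For two vortices, we locate the symmetry breaking and construct nonlinearly unstable, asymptotically symmetric pairs beyond it.
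\end{abstract}

\section{Introduction}

This work is concerned with vortices that rotate rigidly in an atomic Bose--Einstein condensate. Such states are seen in experiments \cite{Navarro} and are usually studied with ODEs for the vortex positions \cite{Fetter,KKC,Zamp}. Our goal is to construct them, and to study their stability, without any reduced model.

We consider the Gross--Pitaevskii (GP) equation on $\mathbb R^2\cong\mathbb C$,
\begin{equation}\label{GP}
i\eps u_t=-\eps^2\Delta u+(|x|^2+|u|^2-1)u,
\end{equation}
for small $\eps>0$, and we write $\Lambda=|\log\eps|$. The equation is globally well posed in $\Sigma=\{u\in H^1:|x|u\in L^2\}$ \cite{AMS,Caz}. It conserves the energy and the angular momentum
$$
E(u)=\int \eps^2|\nabla u|^2+(|x|^2-1)|u|^2+\tfrac12|u|^4,\qquad L(u)=\frac2\pi\int x^\perp\cdot\jj(u),
$$
where $x^\perp=ix$ and $\jj(u)=\operatorname{Im}(\bar u\nabla u)$. A centered vortex of charge one has $L\approx1$. A \emph{steadily rotating solution} has the form $U(e^{-i\omega t}x)$, where $U$ is a critical point of $E-\frac\pi2\eps\omega L$. A set $\mathcal M\subset\Sigma$ is \emph{orbitally stable} if solutions that start sufficiently close to $\mathcal M$ in $\Sigma$ remain in any prescribed neighborhood of it for all time.

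Kevrekidis and Pelinovsky \cite{KP} analyzed an ODE model for one and two vortices. In their model, a vortex at distance $a$ from the center is stable and precesses with frequency $\omega_0/(1-a^2)$, where $\omega_0\approx2\eps\Lambda$. The branch of symmetric pairs has a fold, and it is stable only below a critical distance. At that distance a stable asymmetric pair bifurcates, as found in \cite{Navarro,Zamp}. They explained these facts by constrained minimization of the reduced energy. The model was derived formally and was compared with (\ref{GP}) numerically at $\eps=0.05$.

The rigorous results known to us concern other regimes. Ignat and Millot \cite{IM1,IM2} described global minimizers at fixed $\omega\approx4\eps\Lambda$, whose vortices lie at distances of order $\Lambda^{-1/2}$. Asymmetric vortices near the center were obtained by local bifurcation in \cite{PK13}, and multi-vortex states of small amplitude in \cite{GP}. Jerrard and Smets \cite{JS} proved the leading-order law of motion, in which the vortices do not interact. The interaction is included in \cite{KMS} for backgrounds within $O(\Lambda^{-1})$ of a constant, and in \cite{dPJM} for a constant background. These laws of motion hold for limited times and do not produce steady states.

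Minimization at fixed angular momentum was used in symmetry classes on the sphere and the disc in \cite{GS,Ven}, and numerically for a trap in \cite{GDN}. Nenciu, Shen and Sparber \cite{NSS} proved existence and stability of minimizers at fixed mass and angular momentum in super-quadratic traps, without locating the vortices. They had to exclude the harmonic trap, where $L$ is not weakly continuous.

We prove the following for (\ref{GP}).
\begin{itemize}
\item For $L=n+\theta^2$ with an integer $n\ge0$ and $0<\theta<1$, the energy minimizers exist and form an orbitally stable set. They have $n$ vortices near the center and one at distance $\sqrt{1-\theta}$, and they obey the precession law (Theorem \ref{T1}).
\item For $L=N-2I_0\Lambda^{-1/2}$, every strict constrained local minimum of an explicit $N$-vortex energy gives an orbitally stable set of steadily rotating solutions (Theorem \ref{T2}).
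\item For $N=2$, the minimizing pair is asymptotically symmetric if $I_0\le1$ and asymmetric if $I_0>1$. For $I_0>1$ there is also an asymptotically symmetric pair that is nonlinearly unstable (Theorem \ref{T3}).
\item Rotating regular polygons exist for every $N\ge2$. We find the radius at which constrained minimizers give way to saddle points (Theorem \ref{T4}).
\end{itemize}

The paper is arranged as follows. Section 2 treats the asymmetric vortex and Section 3 treats clusters. Section 4 applies the results to pairs and polygons, and Section 5 concludes. The asymptotic expansions are derived in Appendices A and B.

\section{Reduced energy for an asymmetric vortex}

Let $\eta$ be the unique positive minimizer of $E$. By rearrangement, it is radial and nonincreasing. Put $\rho=\eta^2$ and $\rho_0=(1-|x|^2)_+$. For compact subsets $K$ of the open unit disc,
\begin{equation}\label{TF}
\|\rho-\rho_0\|_{L^\infty}\le C\eps^{1/3},\qquad \|\rho-\rho_0\|_{C^k(K)}\le C_{k,K}\,\eps^2 .
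\end{equation}
See \cite{GaP,IM1} for the first bound and for $k=1$. Higher $k$ follow by induction. Indeed, a derivative $w$ of order $k+1$ of $\eta-\sqrt{\rho_0}$ is locally bounded and solves $-\eps^2\Delta w+(3\rho-\rho_0)w=O(\eps^2)$, so the maximum principle applies.

We always write $u=\eta v$, $\langle a,a'\rangle=\operatorname{Re}(\bar aa')$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Vortices are detected by the Jacobian $Jv=\det\nabla v$, which satisfies
\begin{equation}\label{parts}
\int\nabla^\perp\phi\cdot\jj(v)=-2\int\phi\,Jv
\end{equation}
for compactly supported Lipschitz $\phi$. The splitting of Lassoued and Mironescu \cite{LM} gives
$$
F(u):=\frac{E(u)-E(\eta)}{2\pi\eps^2}=\frac1\pi\int f,\qquad f=\frac\rho2|\nabla v|^2+p,\qquad p=\frac{\rho^2(1-|v|^2)^2}{4\eps^2}.
$$
Integration by parts, as in \cite{AJR,IM1}, gives
$$
L(u)=\frac1\pi\int\zeta\,Jv,\qquad \zeta(x)=4\int_{|x|}^\infty\rho(r)\,r\,dr .
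$$
Both identities extend from $C_c^\infty$ to $\Sigma$, since $\zeta\le C\rho$ (Appendix A). Steadily rotating solutions are the critical points of $F-\frac{\omega}{4\eps}L$. They are smooth by elliptic regularity.

The first lemma, proved in Appendix A, says that a vortex at $a$ costs $\Lambda\rho_0(a)$ and carries the angular momentum $\rho_0(a)^2$.

\begin{lemma}\label{L1}
Fix $M$. If $\eps$ is small and $F(u)\le M\Lambda$, there are finitely many disjoint discs $B_k$, with centers $a_k$ and radii at most $\Lambda^{-10}$, and integers $d_k\ne0$, such that $\tau_k:=\rho_0(a_k)>0$ and
\begin{gather}
\int_{B_k}\big(f-\tfrac12p\big)\ge\pi|d_k|\tau_k(\Lambda-C\log\Lambda),\label{ball}\\
\Big|\int\phi\,Jv-\pi\sum d_k\phi(a_k)\Big|\le C\Lambda^{-5}\|\nabla\phi\|_\infty,\label{jac}\\
L(u)=\sum d_k\tau_k^2+O(\Lambda^{-3}).\label{mom}
\end{gather}
Here $\phi$ is any Lipschitz function supported in $\{\rho_0\ge2\Lambda^{-4}\}$.
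\end{lemma}

The second lemma says that losing angular momentum in a weak limit is much more expensive.

\begin{lemma}\label{L2}
Fix a small $\eps$ and let $u_m\rightharpoonup u$ in $\Sigma$. Then $Jv_m\to Jv$ against compactly supported Lipschitz functions. Along a subsequence, for some $q\ge0$,
$$
F(u_m)\to F(u)+q,\qquad\limsup|L(u_m)-L(u)|\le2\eps q,
$$
and $q=0$ implies strong convergence. Hence, if $P=F+g(L)$ and $g$ is $\Lambda^2$-Lipschitz, then $\liminf P(u_m)\ge P(u)+q/2$.
\end{lemma}

\begin{proof}
The embedding $\Sigma\subset L^2\cap L^4$ is compact, so the first claim follows from (\ref{parts}). Put $w_m=u_m-u$ and $q=\lim\frac1{2\pi}\int|\nabla w_m|^2+\eps^{-2}|xw_m|^2$. Expand the quadratic terms of $E$ and $L$, and use $|L(w)|\le\frac2\pi\|xw\|_2\|\nabla w\|_2$.
\end{proof}

\begin{theorem}\label{T1}
Let $\ell=n+\theta^2$, where $n\ge0$ is an integer and $0<\theta<1$. For small $\eps$, the minimizers of $E$ on $\{L=\ell\}$ form a nonempty, compact, orbitally stable set of steadily rotating solutions. Any sequence of minimizers with $\eps\to0$ has a subsequence along which
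$$
Jv\to\pi(n\delta_0+\delta_a),\qquad|a|^2=1-\theta,
$$
as distributions in the unit disc. Moreover,
$$
F=(n+\theta+o(1))\Lambda,\qquad\omega=\frac{2\eps\Lambda}{1-|a|^2}(1+o(1)).
$$
\end{theorem}

The case $n=0$ gives a stable vortex at any distance $|a|\in(0,1)$. The case $n=1$ gives widely separated asymmetric pairs.

\subsection{Existence of steadily rotating vortices}

We minimize $P=F+\Lambda^2|L-\ell|$ over $\Sigma$. Its sublevel sets are bounded. By Lemma \ref{L2}, every minimizing sequence has a subsequence converging strongly to a minimizer $U$. In the trial function (\ref{trial}), place $n$ vortices at $\Lambda^{-1/4}e^{2\pi ij/n}$, and choose one more so that $\sum\tau_j^2=\ell$. This gives $P(U)\le(n+\theta+o(1))\Lambda$, so that $L(U)=\ell+o(1)$.

Apply Lemma \ref{L1} to $U$. List each disc $|d_k|$ times, so that $d_k=\pm1$, order the $\tau_k$ decreasingly, and pad the list with zeros. By (\ref{ball}) and (\ref{mom}),
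$$
\sum\tau_k\le n+\theta+o(1),\qquad\sum d_k\tau_k^2=n+\theta^2+o(1).
$$
Since $\tau_k\le C/k$, both relations pass to termwise limits along a subsequence. Moving mass from a smaller entry to a larger one increases a sum of squares. Hence, among decreasing sequences in $[0,1]$ with sum at most $n+\theta$, the sum of squares is at most $n+\theta^2$, with equality only for $(1,\dots,1,\theta,0,\dots)$. Therefore
$$
\tau_1,\dots,\tau_n\to1,\quad\tau_{n+1}\to\theta,\quad\sum_{k>n+1}\tau_k\to0,\quad d_1=\dots=d_{n+1}=1 .
$$
With (\ref{ball}) and (\ref{jac}), this gives the limits of $Jv$ and $F/\Lambda$. The lower bound (\ref{ball}) now matches the upper bound. Thus $\int p=o(\Lambda)$, and $\frac1{2\Lambda}|\nabla v|^2\to\pi\delta_a$ as measures on the punctured unit disc.

\subsection{Variational characterization of the vortices}

Suppose that $U$ is a critical point of $F-\frac\omega{4\eps}L$ for some $\omega$, that is,
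$$
-\operatorname{div}(\rho\nabla v)+\eps^{-2}\rho^2(|v|^2-1)v=-i\omega\eps^{-1}\rho\,x^\perp\cdot\nabla v .
$$
Multiplying by $X\cdot\nabla v$, for a compactly supported vector field $X$, gives
$$
\int\rho\,\partial_kX_l\langle\partial_kv,\partial_lv\rangle-\operatorname{div}(\rho X)\frac{|\nabla v|^2}2-\frac{\operatorname{div}(\rho^2X)}{\rho^2}\,p=\frac\omega\eps\int\rho\,(x\cdot X)\,Jv .
$$
Take $X$ supported in the punctured disc and equal to $a$ near $a$. Then
$$
2\pi|a|^2\Lambda+o(\Lambda)=\omega\eps^{-1}\big(\pi\theta|a|^2+o(1)\big),
$$
which is the stated formula for $\omega$.

If $L(U)\ne\ell$, then $U$ is such a critical point with $\omega=\pm4\eps\Lambda^2$, contradicting the formula. Hence $L(U)=\ell$ for small $\eps$, and the minimizers of $P$ are exactly the minimizers of $E$ on $\{L=\ell\}$. Since $L'(U)U=2\ell\ne0$, each has a Lagrange multiplier $\omega$, to which the formula applies.

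\subsection{Stability of the vortices}

We use the argument of Cazenave and Lions \cite{CL}. Let initial data $u_m(0)$ approach the set of minimizers, and let $t_m$ be arbitrary. Since $P$ is continuous and conserved, $u_m(t_m)$ is a minimizing sequence. So it also approaches the set of minimizers. Theorem \ref{T1} is proved. \qed

\section{Reduced energy for a cluster of vortices of charge one}

Fix $N\ge1$ and put $b=\Lambda^{-1/4}$, $V(y)=v(by)$ and $\varrho(y)=\rho(by)$. For a configuration $z=(z_1,\dots,z_N)$ of distinct points, define
$$
I(z)=\sum|z_j|^2,\qquad W(z)=-\sum_{j\ne k}\log|z_j-z_k|,\qquad H(z)=W(z)-\frac12\sum|z_j|^4,
$$
where $W$ is a sum over ordered pairs. Let $\jj_z=\sum(y-z_j)^\perp/|y-z_j|^2$. We compare $I$ and $H$ with the conserved quantities
$$
I_\eps=\frac{\sqrt\Lambda}2(N-L),\qquad H_\eps=F-\frac\Lambda2(N+L)-\frac{N(N-1)}4\log\Lambda-\frac{N\gamma}\pi+\frac{N^2}2,
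$$
where $\gamma$ is the core constant recalled in Appendix A. A critical point of $H_\eps+\nu I_\eps$ rotates with the frequency
\begin{equation}\label{freq}
\omega=2\eps\big(\Lambda+\nu\sqrt\Lambda\big).
\end{equation}

Fix a large $M$ and let $\mathcal C_\eps=\{u\in\Sigma:|I_\eps(u)|\le M,\ H_\eps(u)\le M\}$. These two bounds alone force $u$ to contain a cluster of $N$ vortices.

\begin{lemma}\label{L3}
For small $\eps$, each $u\in\mathcal C_\eps$ can be assigned a configuration $z(u)$, up to labeling, so that (i) and (ii) hold uniformly on $\mathcal C_\eps$.
\begin{itemize}
\item[(i)] $|z_j|\le C$ and $|z_j-z_k|\ge1/C$ for $j\ne k$. Also $I_\eps(u)=I(z(u))+o(1)$ and $H_\eps(u)\ge H(z(u))-o(1)$.
\item[(ii)] $\int p=O(\log\Lambda)$. For $\phi$ supported in a fixed disc,
$$
\int\phi\,JV=\pi\sum\phi(z_j)+O(\Lambda^{-4})\|\nabla\phi\|_\infty .
$$
The integral of $\frac12|\nabla V|^2$ is $\pi\Lambda+O(\log\Lambda)$ over each $B(z_j,\Lambda^{-4})$, and $O(\log\Lambda)$ over the rest of a fixed disc.
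\end{itemize}
Call a sequence $u_\eps\in\mathcal C_\eps$, $\eps\to0$, \emph{sharp at $z$} if $z(u_\eps)\to z$ and $H_\eps(u_\eps)\to H(z)$.
\begin{itemize}
\item[(iii)] If $u_\eps$ is sharp at $z$, then $\nabla V-iV\jj_z\to0$ in $L^2_{\rm loc}(\mathbb C\setminus\{z_1,\dots,z_N\})$.
\item[(iv)] For each $z$ there is a family, sharp at $z$, with $I_\eps=I(z)+O(\eps^{1/4})$. For a centered regular polygon, it can be taken invariant under rotation by $2\pi/N$.
\end{itemize}
\end{lemma}

The proof is in Appendix A. The map $u\mapsto z(u)$ need not be continuous. However, (ii) and Lemma \ref{L2} show that it \emph{has small jumps}: if $u_m\rightharpoonup u$ within $\mathcal C_\eps$, then $\limsup_m|z(u_m)-z(u)|=o(1)$ as $\eps\to0$, after relabeling.

We also need to move the vortices of a given function. Fix $z$ and unit vectors $e_j$ with $z_j=|z_j|e_j$. Take real functions $\chi_j,\vartheta_j\in C_c^\infty$, independent of $\eps$. We require that the $\chi_j$ have disjoint supports, that $\chi_j=1$ near $z_j$, and that $\vartheta_j$ is constant near $\operatorname{supp}\chi_k$ for $k\ne j$. Consider the linear equations
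\begin{equation}\label{flow}
\partial_{s_j}V=-X_j\cdot\nabla V+i\vartheta_jV,\qquad X_j=-\varrho^{-1}\nabla^\perp\phi_j,\qquad\phi_j=\chi_j\,(e_j^\perp\cdot y)\sqrt\varrho .
\end{equation}
Their generators commute, and $\operatorname{div}(\varrho X_j)=0$. Acting on $u$, they define a group $T_s$, $s\in\mathbb R^N$, which is unitary on $L^2$ and strongly continuous on $\Sigma$. The factor $\sqrt\varrho$ makes the flow almost conformal at the vortex cores. Write $z^s=(z_j+s_je_j)_j$.

\begin{lemma}\label{L4}
Given $\beta>0$, one can choose $\chi_j$, $\vartheta_j$, a cube $Q=[-s_0,s_0]^N$ and a smooth $D\ge0$, with $D(0)=0$ and $|D''(0)|\le\beta$, so that every sequence sharp at $z$ satisfies
$$
I_\eps(T_su_\eps)\to I(z^s),\qquad H_\eps(T_su_\eps)\to H(z^s)+D(s)\qquad\text{in }C^2(Q).
$$
The functions $I_\eps(T_su)$ and $H_\eps(T_su)$ are smooth on $\mathbb R^N\times\Sigma$. If $s\in Q$, $u,T_su\in\mathcal C_\eps$, and $z(u)$ is close enough to $z$, then $z_j(T_su)=z_j(u)+s_je_j+o(1)$.
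\end{lemma}

The proof is in Appendix B. As a first consequence, let $U_\eps$ be critical points of $H_\eps+\nu_\eps I_\eps$ that are sharp at $z\ne0$. Since $U_\eps$ is smooth, we may differentiate at $s=0$ in the direction $(|z_j|)_j$. This gives
\begin{equation}\label{nu}
\nu_\eps\to\nu(z):=\frac1{I(z)}\Big(\sum|z_j|^4+\frac{N(N-1)}2\Big).
\end{equation}

Let $\mathcal Z\subset\{I=I_0\}$ be a nonempty compact set of configurations, invariant under rotations and relabeling. We call it a \emph{strict minimum set} if $H$ has a constant value $h$ on $\mathcal Z$, and $H>h$ at all other nearby points of $\{I=I_0\}$.

\begin{theorem}\label{T2}
Let $I_0>0$ and let $\mathcal Z$ be a strict minimum set. For small $\eps$, there is a nonempty, compact, orbitally stable set $\mathcal M_\eps$ of local minimizers of $E$ under the constraint
\begin{equation}\label{con}
L=N-2I_0\Lambda^{-1/2}.
\end{equation}
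Each $U\in\mathcal M_\eps$ rotates steadily with a frequency (\ref{freq}). Uniformly on $\mathcal M_\eps$,
$$
\dist(z(U),\mathcal Z)\to0,\qquad H_\eps(U)\to h,\qquad\nu-\nu(z(U))\to0 .
$$
If $\mathcal Z$ is the set of global minimizers of $H$ on $\{I=I_0\}$, then $\mathcal M_\eps$ is the set of global minimizers of $E$ under (\ref{con}).
\end{theorem}

\subsection{Existence of steadily rotating clusters}

We localize in the manner of Kohn and Sternberg \cite{KS}. Choose a small $d$ such that $H>h$ when $I=I_0$ and $0<\dist(z,\mathcal Z)\le3d$. For $0<\beta\le1$, put
$$
P=H_\eps+\Lambda|I_\eps-I_0|,\qquad\mathcal N_0=\{|I_\eps-I_0|\le1,\ P\le h+\beta\}\subset\mathcal C_\eps .
$$
By Lemma \ref{L3}(i), $H_\eps\ge-C$ on $\mathcal N_0$. Hence, on $\mathcal N_0$,
\begin{equation}\label{loc}
|I_\eps-I_0|\le C/\Lambda,\qquad I(z(u))=I_0+o(1),\qquad H(z(u))\le P(u)+o(1).
\end{equation}
We fix $\beta$ so small that (\ref{loc}) excludes $\dist(z(u),\mathcal Z)\in[d,3d]$ for small $\eps$. Let $\mathcal N$ be the part of $\mathcal N_0$ where this distance is less than $d$. By Lemma \ref{L3}(iv), $\inf_{\mathcal N}P\le h+o(1)$.

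Let $u_m\rightharpoonup U$ be a minimizing sequence in $\mathcal N$. In Lemma \ref{L2} we have $q\le C\Lambda$, because $F(U)\ge0$. Therefore $|I_\eps(U)-I_0|<1$ and $P(U)\le\inf_{\mathcal N}P-q/2$. Thus $U\in\mathcal N_0$, and $U\in\mathcal N$ because the jumps of $z(\cdot)$ are small. It follows that $q=0$. So minimizing sequences are precompact, and the set $\mathcal M_\eps$ of minimizers is nonempty and compact.

\subsection{Variational characterization of clusters}

For $U\in\mathcal M_\eps$ we have $P(U)\le h+o(1)$. By (\ref{loc}) and Lemma \ref{L3}(i), $\dist(z(U),\mathcal Z)\to0$ and $H_\eps(U)\to h$. Hence $U$ is an interior point of $\mathcal N$, and any sequence of minimizers has a sharp subsequence.

If $I_\eps(U)\ne I_0$, then $U$ is a critical point of $H_\eps\pm\Lambda I_\eps$, which contradicts (\ref{nu}). So (\ref{con}) holds and $U$ is a constrained local minimizer. Its multiplier exists because $L(U)\ne0$, and it obeys (\ref{nu}).

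Suppose that $\mathcal Z$ is the set of global minimizers. Then every $u$ satisfying (\ref{con}) and $E(u)\le E(U)$ lies in $\mathcal N$ by (\ref{loc}), and hence in $\mathcal M_\eps$.

\subsection{Stability of clusters}

The set $\mathcal N_0$ is invariant under (\ref{GP}). Along a solution, $z(u(t))$ has small jumps, so its distance to $\mathcal Z$ cannot cross the gap $[d,3d]$. Thus $\mathcal N$ is invariant, and the argument of Section 2.3 applies in $\mathcal N$. Theorem \ref{T2} is proved. \qed

\section{Vortex pairs and polygons in the Gross--Pitaevskii equation}

\begin{theorem}\label{T3}
Let $N=2$ and $I_0>0$, and let $\eps$ be small.
\begin{itemize}
\item[(a)] The minimizers of $E$ under (\ref{con}) form a nonempty orbitally stable set. In the limit, the points $z_1,z_2$ lie on opposite rays, at distances $r_1,r_2$ with $r_1^2+r_2^2=I_0$. These distances and the limit of $\nu$ in (\ref{freq}) are given by
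\begin{align*}
r_1&=r_2,&\nu&=\tfrac12I_0+I_0^{-1}&&\text{if }I_0\le1,\\
r_1r_2&=\tfrac14\big(\sqrt{I_0^2+8}-I_0\big)<\tfrac12I_0,&\nu&=\tfrac14\big(3I_0+\sqrt{I_0^2+8}\big)&&\text{if }I_0>1.
\end{align*}
\item[(b)] Let $I_0=2r^2>1$ and $z^*=(r,-r)$. There is a steadily rotating solution $U_\eps$ satisfying (\ref{con}), with $z(U_\eps)\to z^*$ and $\nu\to\frac12I_0+I_0^{-1}$, which is orbitally unstable. More precisely, there is $c>0$, independent of $\eps$, such that every neighborhood of $U_\eps$ in $\Sigma$ contains initial data for which $\min_\alpha|z(u(t))-e^{i\alpha}z^*|>c$ at some $t>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $N\ge2$, $I_0=Nr^2>0$ and $\kappa_N=2(N-1)-\lfloor N^2/4\rfloor$. For small $\eps$, there is a steadily rotating solution that satisfies (\ref{con}) and is invariant under rotation by $2\pi/N$. Its configuration tends to a regular polygon of radius $r$, and $\nu\to r^2+\frac{N-1}{2r^2}$.

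If $4r^4>\kappa_N$, this solution is not a local minimizer of $E$ under (\ref{con}). If $4r^4<\kappa_N$, the centered polygons of radius $r$ form a strict minimum set, so Theorem \ref{T2} gives an orbitally stable set of solutions with this limiting shape.
\end{theorem}

Here $\kappa_N=1,2,2,2,1$ for $N=2,\dots,6$, and $\kappa_N\le0$ for $N\ge7$. For pairs, the symmetry breaks at $|x|\sim(4\Lambda)^{-1/4}$, where $\nu=3/2$. The limiting frequency of the symmetric branch has its fold at $|x|\sim(2\Lambda)^{-1/4}$, where $\nu=\sqrt2$. This is the diagram of \cite{KP}, with one correction. The interaction term $\eps/(b_1+b_2)$ in the steady equations of its arXiv version must be doubled, which multiplies both distances by $2^{1/4}$.

\subsection{Existence of pairs and polygons}

For two vortices with given moduli, $H$ is smallest when they lie on opposite rays. With $\mu=r_1r_2\in[0,I_0/2]$, we then have
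$$
H=-\tfrac12I_0^2+\mu^2-\log(I_0+2\mu).
$$
This is strictly convex in $\mu$, and its derivative vanishes when $\mu(I_0+2\mu)=1$. The positive root is less than $I_0/2$ exactly when $I_0>1$. Theorem \ref{T2} and (\ref{nu}) now give Theorem \ref{T3}(a).

For polygons, let $h$ be the value of $H$ on the polygon of radius $r$. Minimize $P$ over the functions in $\mathcal N_0$ that are invariant under rotation by $2\pi/N$. By Lemma \ref{L3} and (\ref{loc}), every limit of their configurations is an invariant set of $N$ distinct points with $I=I_0$. It is therefore a regular polygon of radius $r$. Sections 3.1 and 3.2 then apply in this subspace. A critical point in the subspace is critical in $\Sigma$, because the gradient is also invariant. This proves the existence part of Theorem \ref{T4}.

\subsection{Variational characterization of polygons}

The following computation is of classical type; see \cite{KKC,Zamp} for the ODE models. Put $z_j=r\exp(2\pi ij/N+\alpha_j+i\alpha_j')$ and $\nu=r^2+\frac{N-1}{2r^2}$. The linear part of $H+\nu I$ in $(\alpha,\alpha')$ vanishes. The quadratic part is
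$$
(N-1-2r^4)\sum\alpha_j^2-\sum_{j\ne k}\frac{(\alpha_j-\alpha_k)^2-(\alpha'_j-\alpha'_k)^2}{8\sin^2(\pi(j-k)/N)} .
$$
Use the unitary discrete Fourier transform and $\sum_{k=1}^{N-1}\frac{\sin^2(\pi mk/N)}{\sin^2(\pi k/N)}=m(N-m)$. The form becomes
\begin{equation}\label{hess}
\sum_{m=0}^{N-1}\Big(N-1-2r^4-\frac{m(N-m)}2\Big)|\hat\alpha_m|^2+\frac{m(N-m)}2|\hat\alpha'_m|^2 .
\end{equation}
The constraint removes $\hat\alpha_0$, and $\hat\alpha_0'$ corresponds to rotations. If $4r^4<\kappa_N$, the remaining form is positive definite, so the polygons form a strict minimum set.

If $4r^4>\kappa_N$, the form is negative in a radial direction tangent to the constraint. Take $\beta$ small in Lemma \ref{L4}. For small $\eps$, the Hessian of $s\mapsto(H_\eps+\nu_\eps I_\eps)(T_sU_\eps)$ at $s=0$ is then negative in a direction tangent to $\{I_\eps(T_sU_\eps)=I_0\}$. This violates the second-order condition for a constrained minimum. Theorem \ref{T4} is proved. \qed

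\subsection{Instability of symmetric pairs}

We prove Theorem \ref{T3}(b) by a minimax construction and a virial argument of the type introduced by Shatah and Strauss \cite{ShS}. Take $T_s$ at $z^*$, with $e_1=1$ and $e_2=-1$, and put $h=H(z^*)$. Up to constants, the quadratic forms of the self-adjoint generators of (\ref{flow}) are
$$
G_j(u)=2\int\phi_j\,JV-\int\varrho\,\vartheta_j(|V|^2-1),\qquad j=1,2 .
$$
They are invariant under $T_s$, weakly continuous, and bounded on bounded subsets of $\Sigma$. Let $R_\alpha u=u(e^{-i\alpha}\cdot)$. By Lemma \ref{L3}(ii), as long as $e^{i\alpha}z(u)$ is near $z^*$,
\begin{equation}\label{G1}
G_1(R_\alpha u)=2\pi\operatorname{Im}\big(e^{i\alpha}z_1(u)\big)+o(1)\quad\text{in $C^1$ with respect to }\alpha .
\end{equation}

\emph{Step 1: the arcs.} Let $\mathcal O_d=\{u\in\mathcal C_\eps:H_\eps\le h+d,\ |z(u)-z^*|\le d\}$. Any sequence in $\mathcal O_d$ with $d,\eps\to0$ is sharp. Hence, for small $d$ and $\eps$, the functions in Lemma \ref{L4} are as close to their limits as we wish, uniformly on $\mathcal O_d$.

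Since $4r^4>1$, the form (\ref{hess}) is negative in the direction $s=(1,-1)$. Choose $\beta$, then $s_0$, then $d\ll s_0$ small. For $u\in\mathcal O_d$, both derivatives $\partial_{s_j}I_\eps(T_su)$ are close to $2r$ on $Q$. So
$$
\Gamma(u)=\{s\in Q:I_\eps(T_su)=I_0\}
$$
is an arc close to the antidiagonal of $Q$. Along it, $H_\eps(T_su)$ is strictly concave in arclength and has an interior maximum point $s(u)$. Moreover, $s(u)\to0$ along sharp sequences. Denote derivatives at $s=0$ by $\partial_jH_\eps$ and $\partial_jI_\eps$, and define
\begin{gather*}
K=\partial_2H_\eps\,\partial_1I_\eps-\partial_1H_\eps\,\partial_2I_\eps,\\
\mathcal K=\{u\in\mathcal O_d:G_1=0,\ I_\eps=I_0,\ K=0\},\qquad h_\eps=\inf_{\mathcal K}H_\eps .
\end{gather*}
On $\mathcal K$ we have $s(u)=0$. Take the family in Lemma \ref{L3}(iv), rotate it by $o(1)$ so that $G_1=0$, and apply $T_{s(u)}$. This shows that $h_\eps\le h+o(1)$.

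\emph{Step 2: sequences in $\mathcal K$ with $H_\eps\le h+o(1)$ are sharp at $z^*$.} Since $d\ll s_0$, there is $s'\in\Gamma(u)$ with $|z_1(u)+s_1'|=|z_2(u)-s_2'|$. Both vortices of $u'=T_{s'}u$ then have modulus $r+o(1)$. Also
$$
H(z(u'))\le H_\eps(u')+o(1)\le H_\eps(u)+o(1)\le h+o(1).
$$
So they are antipodal in the limit. Since $G_1(u')=0$, (\ref{G1}) shows that $u'$ is sharp at $z^*$. By the group property, $-s'$ is a critical point on $\Gamma(u')$. Hence $-s'=s(u')\to0$, and $u$ is sharp too.

\emph{Step 3: the infimum is attained.} Let $u_m\rightharpoonup u$ be a minimizing sequence. By Lemma \ref{L2}, $H_\eps(u)\le h_\eps$, $I_\eps(u)=I_0+o(1)$ and $G_1(u)=0$. By Step 2 and the smallness of jumps, these limits $u$ are sharp at $z^*$. Thus $\bar s=s(u)=o(1)$, and $U=T_{\bar s}u$ lies in $\mathcal K$.

The distance from $\bar s$ to $\Gamma(u_m)$ is at most $C|I_\eps(T_{\bar s}u_m)-I_0|$. Therefore
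$$
\big(H_\eps-C'|I_\eps-I_0|\big)(T_{\bar s}u_m)\le H_\eps(u_m),
$$
with $C'$ independent of $\eps$. The functional on the left is weakly lower semicontinuous by Lemma \ref{L2}. Hence $H_\eps(U)=h_\eps$.

\emph{Step 4: $U$ rotates steadily.} The differentials $G_1'(U)$ and $I_\eps'(U)$ are independent. Indeed, $T_s$ changes $I_\eps$ but not $G_1$, and rotations change $G_1$.

Let $u_\xi$ be a $C^1$ curve in $\{G_1=0,\ I_\eps=I_0\}$ with $u_0=U$. By the implicit function theorem, $s(u_\xi)$ is $C^1$, and its derivative at $\xi=0$ is tangent to $\Gamma(U)$. Since $T_{s(u_\xi)}u_\xi\in\mathcal K$, the value of $H_\eps$ at this point is minimal at $\xi=0$. Differentiating and using $K(U)=0$, we get $\frac d{d\xi}H_\eps(u_\xi)|_{\xi=0}=0$. Thus
$$
H_\eps'(U)+\nu I_\eps'(U)=\kappa\,G_1'(U)
$$
for some $\nu$ and $\kappa$. The right side is of first order, so $U$ is smooth.

Test this equation with $\chi(|x|/R)\,x^\perp\cdot\nabla U$, where $\chi$ is a cutoff. By rotation invariance, the left side is $O(\int_{|x|>R}|\nabla U|^2)$, which tends to zero as $R\to\infty$. By (\ref{G1}), the right side is a fixed nonzero multiple of $\kappa$. Hence $\kappa=0$, and (\ref{nu}) gives the frequency.

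\emph{Step 5: instability.} Take the initial datum $T_sU$, where $s\in\Gamma(U)\setminus\{0\}$ is arbitrarily small. The solution has $I_\eps=I_0$ and $H_\eps=h_\eps-\delta$ for some $\delta>0$. Suppose that $z(u(t))$ stays within a small distance $c$ of the rotations of $z^*$ for all $t\ge0$.

For solutions of (\ref{GP}), the derivative $\frac d{dt}G_j(u)$ is a nonzero constant, independent of $j$, times $\partial_{s_j}E(T_su)|_{s=0}$. This is a direct computation for regular solutions. It extends to $\Sigma$ by continuous dependence, since both $G_j$ and this expression are continuous on $\Sigma$. In the same way, the derivative of $G_j$ under rotations is a constant times $\partial_jI_\eps$.

By (\ref{G1}) and the implicit function theorem, there is a $C^1$ angle $\alpha(t)$ such that $\tilde u=R_{\alpha(t)}u(t)\in\mathcal O_{Cc}$ and $G_1(\tilde u)=0$ for all $t\ge0$. Then
$$
\frac d{dt}G_j(\tilde u)=c_\eps\,\partial_jH_\eps(\tilde u)+\mu(t)\,\partial_jI_\eps(\tilde u),\qquad c_\eps\ne0,
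$$
for some function $\mu$. The left side vanishes for $j=1$. Eliminating $\mu$ gives
$$
\frac d{dt}G_2(\tilde u)=\frac{c_\eps K(\tilde u)}{\partial_1I_\eps(\tilde u)} .
$$
If $c$ is small, then $T_{s(\tilde u)}\tilde u\in\mathcal K$. So the maximum over $\Gamma(\tilde u)$ exceeds the value at $s=0$ by at least $\delta$. By concavity, $|K(\tilde u)|\ge\delta/C$. Since $K(\tilde u)$ is continuous in $t$, it keeps its sign, and $G_2(\tilde u)$ is unbounded. This is impossible, because $u(t)$ is bounded in $\Sigma$. Theorem \ref{T3} is proved. \qed

\section{Conclusion}

We have obtained the asymmetric vortex, the symmetric and asymmetric pairs, and the exchange of stability between the pairs directly from the GP equation. The method covers any fixed number of vortices.

We have not proved that the solutions are unique up to rotation and phase. For this reason, stability is stated for compact sets of solutions with the same limiting vortex pattern. For the same reason, we do not know whether the asymptotically symmetric pairs of Theorem \ref{T3} coincide with the exactly symmetric ones of Theorem \ref{T4}. Dynamical instability of the saddle polygons with $N\ge3$ is also not proved here.

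\appendix
\section{Derivation of the reduced energies}

Let $e_\epsilon(v)=\frac12|\nabla v|^2+\frac1{4\epsilon^2}(1-|v|^2)^2$. Let $w_0$ be the radial vortex of degree one for $e_1$, and put $\gamma=\lim_{R\to\infty}\big(\int_{B(0,R)}e_1(w_0)-\pi\log R\big)$. This is the constant of \cite{BBH}; see \cite{SS}. We use two known results.

\medskip\noindent
{\bf (A)} \cite[Proposition 2.1]{SS}. Let $\epsilon$ be small, $\int_\Omega e_\epsilon(v)\le\epsilon^{-1/2}$, $C\epsilon^{1/2}<r<\frac12$ and $2\le\bar C\le(r/\epsilon)^{1/2}$. Put $\Omega_\epsilon=\{\dist(x,\Omega^c)>\epsilon\}$. There are disjoint closed discs, with sum of radii at most $r$, that cover $\{|v|<\frac12\}\cap\Omega_\epsilon$. Either their union carries energy at least $\bar C\log(r/\epsilon)$, or every disc $B\subset\Omega_\epsilon$ carries at least $\pi|\deg(v,\partial B)|\big(\log\frac r{\epsilon\bar C}-C\big)$.

\medskip\noindent
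{\bf (B)} \cite{AP}. Let $JV_\epsilon\to\pi\sum d_i\delta_{y_i}$ in the dual norm of Lipschitz functions vanishing on the boundary of a disc $B$, where the $y_i\in B$ are distinct and $d_i\ne0$. If $\int_Be_\epsilon(V_\epsilon)\le\pi\sum|d_i|\,|\log\epsilon|+C$, then all $|d_i|=1$. If $B=B(y,\sigma)$ and the limit is $\pi\delta_y$, then $\int_Be_\epsilon(V_\epsilon)\ge\pi\log(\sigma/\epsilon)+\gamma-o(1)$.

\subsection{Proof of Lemma \ref{L1}}

The conclusions are stable under sufficiently small perturbations in $\Sigma$, so we may assume that $u$ is smooth. Put $\delta=\Lambda^{-4}$, $\Omega=\{\rho_0>\delta\}$ and $\epsilon=2\eps\Lambda^2$. On $\Omega$ we have $\rho\ge\delta/2$. Hence $f-\frac12p\ge\rho\,e_\epsilon(v)$ there, and $\int_\Omega e_\epsilon(v)\le C\Lambda^5$.

Apply (A) with $r=\Lambda^{-10}$ and $\bar C=\Lambda^5$. The first alternative is impossible. Keep the discs that meet $\{\rho_0\ge2\delta\}$. They lie in $\Omega_\epsilon$, and $\rho=\tau_k(1+O(\Lambda^{-6}))$ on $B_k$. This gives (\ref{ball}), with $d_k$ the degree on $\partial B_k$.

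The proof of (\ref{jac}) is the usual one. Let $w=v/\max(|v|,\frac12)$. Then
$$
|\jj(v)-\jj(w)|\le2\big|1-|v|^2\big||\nabla v|\le C\epsilon\,e_\epsilon(v).
$$
On $\operatorname{supp}\phi$, $Jw$ vanishes outside the discs. Also $\int_{B_k}Jw=\pi d_k$ and $|Jw|\le C|\nabla v|^2$. By (\ref{parts}), the error in (\ref{jac}) is at most $C(\epsilon+r)\Lambda^5\|\nabla\phi\|_\infty$. We now discard the discs of degree zero.

For $|x|^2\ge1+\delta$, the function $\eta$ is a subsolution of $-\eps^2\Delta+|x|^2-1$, and $e^{-|x|^2/(2\delta)}$ is a supersolution. So $\rho\,e^{|x|^2/\delta}$ is radially nonincreasing there. With the monotonicity of $\rho$, this gives $\zeta\le8\delta\rho$ for $|x|^2\ge1-2\delta$. By (\ref{TF}), it follows that $\zeta=\rho_0^2+O(\eps^{1/3})$.

Hence $\phi=(\rho_0-2\delta)_+^2$ satisfies $|\zeta-\phi|\le C\delta\rho$ on $\mathbb R^2$, and so $|\int(\zeta-\phi)Jv|\le C\delta\Lambda$. By (\ref{ball}),
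$$
\sum|d_k|\,|\tau_k^2-\phi(a_k)|\le C\delta\sum|d_k|\tau_k\le C\delta .
$$
Now (\ref{mom}) follows from (\ref{jac}). \qed

\subsection{Trial functions and Lemma \ref{L3}(iv)}

Let $w(x)=w_0(x/\eps)/|w_0(\eps^{-1/2})|$ for $|x|\le\sqrt\eps$, and $w=x/|x|$ otherwise. Since $1-|w_0(x)|=O(|x|^{-2})$, its energy in $B(0,\sqrt\eps)$ is $\frac\pi2\Lambda+\gamma+o(1)$, with a bounded potential part. Take points $a_j$ in a fixed compact subset of the unit disc, with mutual distances at least $b/C$. Put $\tau_j=\rho_0(a_j)$ and
\begin{equation}\label{trial}
u=\eta\prod_jw(x-a_j).
\end{equation}
The Jacobian is supported in the cores $B(a_j,\sqrt\eps)$ and has integral $\pi$ over each. Therefore $L=\sum\tau_j^2+O(\eps^{1/3})$. Integrating separately inside and outside the discs $B(a_j,1/\Lambda)$ gives $F\le\Lambda\sum\tau_j+C\log\Lambda$. These are the bounds used in Section 2.

Now let $a_j=bz_j$. The cores contribute $\frac\pi2\Lambda\sum\tau_j+N\gamma+o(1)$ to $\int f$. Elsewhere $f=\frac12\rho|\jj_a|^2$. Green's formula gives the standard expansion \cite{BBH}
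\begin{equation}\label{green}
\frac1{2\pi}\int_{B(0,R)\setminus\bigcup B(z_j,\sigma)}|\jj_z|^2=N^2\log R-N\log\sigma+W(z)+o(1)
\end{equation}
as $\sigma\to0$ and $R\to\infty$. Let $A$ be $B(0,\frac12)$ without the cores, so that $\rho=1-|x|^2+O(\eps^2)$ on $A$. From (\ref{green}), the identity $|x||\jj_a|=|N+\sum a_j/(x-a_j)|$ and (\ref{TF}), we obtain
\begin{align*}
\frac1{2\pi}\int_A|\jj_a|^2&=\frac{N\Lambda}2+N(N-1)\log\frac1b-N^2\log2+W(z)+o(1),\\
\frac1{2\pi}\int_A|x|^2|\jj_a|^2&=\frac{N^2}8+\frac\Lambda2\sum|a_j|^2+o(1),\\
\frac1{2\pi}\int_{|x|>1/2}\rho|\jj_a|^2&=N^2\Big(\log2-\frac38\Big)+o(1).
\end{align*}
Also
\begin{equation}\label{quartic}
\frac\Lambda2\sum(1+\tau_j^2)=\Lambda\sum\tau_j+\frac12\sum|z_j|^4 .
\end{equation}
Together these give $H_\eps(u)\to H(z)$, locally uniformly in $z$. Dilating $z$ by a factor $1+O(b^2)$, we can arrange that $I_\eps=I(z)+O(\eps^{1/4})$. For a centered regular polygon, (\ref{trial}) has the required symmetry.

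\subsection{Proof of Lemma \ref{L3}(i)--(iii)}

\emph{Counting the vortices.} On $\mathcal C_\eps$ we have $L=N+O(b^2)$ and $F\le\frac\Lambda2(N+L)+C\log\Lambda$. Apply Lemma \ref{L1} and list each disc $|d_k|$ times, so that $d_k=\pm1$. By (\ref{ball}) and (\ref{mom}),
$$
\sum(2\tau_k-d_k\tau_k^2)\le N+C\frac{\log\Lambda}\Lambda,\qquad\sum\tau_k(1-d_k\tau_k)\le Cb^2 .
$$
Call $k$ inner if $d_k=1$ and $\tau_k\ge\frac12$, and outer otherwise. The second inequality gives
$$
\sum_{\rm inner}(1-\tau_k)+\sum_{\rm outer}\tau_k\le Cb^2 .
$$
By (\ref{mom}), there are exactly $N$ inner indices. We label them $j=1,\dots,N$ and put $z_j=a_j/b$, so that $|z_j|\le C$.

Since $2\tau_j-\tau_j^2\ge1-C/\Lambda$, the first inequality improves the outer bound to $\sum_{\rm outer}\tau_k\le C\log\Lambda/\Lambda$. So the outer discs leave every compact subset of the unit disc, and
$$
L=\sum_{j\le N}(1-b^2|z_j|^2)^2+o(1/\Lambda).
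$$
This gives the expansion of $I_\eps$, and (\ref{jac}) gives the Jacobian estimate in (ii).

By (\ref{quartic}), $F\le\Lambda\sum_{j\le N}\tau_j+C\log\Lambda$. Compare this with (\ref{ball}). It follows that $\int p$, and the integral of $f$ outside the inner discs, are $O(\log\Lambda)$. It also follows that the integral of $\frac12|\nabla v|^2$ over an inner disc is $\pi\Lambda$ times its degree, up to $O(\log\Lambda)$. This proves (ii), once the $z_j$ are shown to be separated.

\emph{Removing the weight.} By compactness, it suffices to consider sequences with $z(u_\eps)\to z$, where the limit points may a priori coincide. For a fixed large $R$, the preceding bounds give
$$
\int_{B(0,Rb)}f=\int_{B(0,R)}e_{\eps/b}(V)-\pi\Lambda\sum_{j\le N}(1-\tau_j)+O(b^2\log\Lambda).
$$
For a real vector field $Y$, we have
\begin{equation}\label{square}
\tfrac12|\nabla v|^2=\tfrac12|\nabla v-ivY|^2+Y\cdot\jj(v)-\tfrac12|Y|^2|v|^2 .
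\end{equation}
Fix $r_0<1$. Let $Y=Nx^\perp/|x|^2$ on $Rb<|x|<r_0$, and $Y=0$ elsewhere. Then $\rho Y=\nabla^\perp\Psi$, where $\Psi=0$ for $|x|\ge r_0$ and $\Psi=-N\int_{Rb}^{r_0}\rho\,dr/r$ for $|x|\le Rb$. Multiply (\ref{square}) by $\rho$, and use (\ref{parts}), (\ref{jac}) and the bound on $\int p$. We get
$$
\int_{Rb<|x|<r_0}f\ge\pi N^2\int_{Rb}^{r_0}\rho\,\frac{dr}r-o(1).
$$
Let $r_0\to1$ after $\eps\to0$, and use (\ref{quartic}). The result is
\begin{equation}\label{low}
\pi H_\eps\ge\int_{B(0,R)}e_{\eps/b}(V)-\pi N\log\frac b\eps-\pi N^2\log R-N\gamma-\frac\pi2\sum|z_j|^4-o(1).
\end{equation}
Since $H_\eps\le M$, the first part of (B) shows that the $z_j$ are distinct.

\emph{The interaction energy.} Let $\psi=\sum\log|y-z_j|$, so that $\jj_z=\nabla^\perp\psi$. For large $T$, let $A_T=\{|\psi|<T\}$. Then $\int_{A_T}|\jj_z|^2=4\pi NT$. Applying (\ref{parts}) to $\max(\min(\psi,T),-T)-T$ gives $\int_{A_T}\jj_z\cdot\jj(V)\to4\pi NT$. By (\ref{square}),
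$$
\int_{A_T}\tfrac12|\nabla V|^2=2\pi NT+\tfrac12\int_{A_T}|\nabla V-iV\jj_z|^2+o(1).
$$
The set $\{\psi<-T\}$ contains disjoint discs $B(z_j,\sigma_j)$, and $\{\psi<T\}$ lies in a disc $B(0,R)$, where
$$
\sum\log\sigma_j=-NT+W(z)+o_T(1),\qquad N\log R=T+o_T(1),
$$
and $o_T(1)\to0$ as $T\to\infty$. Apply the second part of (B) in the discs $B(z_j,\sigma_j)$, and insert these bounds in (\ref{low}):
$$
H_\eps\ge H(z)+\frac1{2\pi}\int_{A_T}|\nabla V-iV\jj_z|^2-o_T(1)-o(1).
$$
The sets $A_T$ exhaust $\mathbb C\setminus\{z_1,\dots,z_N\}$. This proves (iii) and the rest of (i). \qed

\section{Derivation of the expansions in Lemma \ref{L4}}

Moving vortices by a diffeomorphism together with a phase correction is an idea used by Serfaty \cite{Ser}. Here the deformation must also preserve $\varrho\,dy$ and form a commutative group.

\emph{Choice of the phases.} Take $\chi_j$ supported in $B(z_j,\sigma)$, with $\sigma$ small. By (\ref{TF}), $X_j$ converges in every $C^k$ to a field $X_j^0$ that equals $e_j$ near $z_j$. The function
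$$
\vartheta_j^0=X_j^0\cdot\jj_z-e_j\cdot\frac{(y-z_j)^\perp}{|y-z_j|^2}
$$
is smooth on $\mathbb R^2$. It is $O(|y|^{-1})$ at infinity, with gradient $O(|y|^{-2})$. For $k\ne j$, its gradient on $B(z_k,2\sigma)$ is bounded independently of $\sigma$. Using cutoffs, we can therefore choose $\vartheta_j\in C_c^\infty$, constant near $z_j$ and on each $B(z_k,\sigma)$ with $k\ne j$, such that $\|\nabla(\vartheta_j-\vartheta_j^0)\|_2\le C\sigma$.

\emph{Change of variables.} The solution of (\ref{flow}) is $(e^{i\theta_s}V)\circ\Phi_s^{-1}$. Here $\Phi_s$ is the time-one flow of $\sum s_jX_j$, and $\theta_s=\int_0^1\sum s_j\vartheta_j\circ\Phi_{\xi s}\,d\xi$. Both converge smoothly in $(s,y)$ to limits $\Phi_s^0$ and $\theta^0_s$. Put
$$
A_s=\det(\nabla\Phi_s)\,(\nabla\Phi_s)^{-1}(\nabla\Phi_s)^{-T},\qquad\tilde V=e^{i\theta_s}V,\qquad\tilde\zeta=\zeta(b\,\cdot).
$$
Since $\Phi_s$ preserves $\varrho\,dy$,
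\begin{align*}
\pi\big(F(T_su)-F(u)\big)&=\frac12\int\Big[(\varrho\circ\Phi_s)\langle A_s\nabla\tilde V,\nabla\tilde V\rangle-\varrho|\nabla V|^2\Big]\\
&\quad+\int\varrho\,(\varrho\circ\Phi_s-\varrho)\frac{(1-|V|^2)^2}{4(\eps/b)^2},\\
\pi\big(L(T_su)-L(u)\big)&=\int(\tilde\zeta\circ\Phi_s-\tilde\zeta)\,JV-\frac12\int(|V|^2-1)\,\nabla^\perp(\tilde\zeta\circ\Phi_s)\cdot\nabla\theta_s .
\end{align*}
All integrands are supported in a fixed disc. These formulas prove the smoothness in $(s,u)$.

Choose $s_0$ and discs $B'_j$ centered at $z_j$ so small that, for $s\in Q$, the image $\Phi_s(B_j')$ stays in a disc where $\chi_j=1$ and all $\vartheta_k$ are constant. On $B_j'$ we then have $\nabla\theta_s=0$ and $\Phi_s^0(y)=y+s_je_j$. The computation for $L$, with a test function in place of $\tilde\zeta$, and Lemma \ref{L3}(ii) give the assertion about $z(T_su)$.

Now let $u_\eps$ be sharp at $z$, and put $z^\eps=z(u_\eps)$. Derivatives in $s$ fall only on the smooth coefficients, so all estimates below hold with two $s$-derivatives. The potential term is $O(b^2\log\Lambda)$. With $\varrho_0=1-b^2|y|^2$, Lemma \ref{L3}(ii) gives
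$$
L(T_su_\eps)-L(u_\eps)=\sum\big[\varrho_0^2(\Phi_sz_j^\eps)-\varrho_0^2(z_j^\eps)\big]+o(1/\Lambda).
$$
This yields the limit of $I_\eps$.

\emph{The cores.} Rotate the coordinates so that $e_j=1$, and write $y=y_1+iy_2$. Where $\chi_j=1$ we have, up to $O(\eps^2)$,
$$
X_j=\varrho_0^{-1/2}+ib^2y_2\,y\,\varrho_0^{-3/2},\qquad\partial_{\bar y}X_j=\tfrac{3i}2\,b^4y_2\,y^2\varrho_0^{-5/2}.
$$
The terms of order $b^2$ cancel in $\partial_{\bar y}X_j$. The axis $y_2=0$ is invariant under the flow, and
$$
\partial_{s_j}\partial_{\bar y}\Phi_s=(\partial_yX_j\circ\Phi_s)\,\partial_{\bar y}\Phi_s+(\partial_{\bar y}X_j\circ\Phi_s)\,\overline{\partial_y\Phi_s}.
$$
Hence $\partial_{\bar y}\Phi_s$, and therefore $A_s-\mathrm{Id}$, are $O(b^4|y_2|+\eps^2)$ on $B_j'$. Since $b^4\Lambda=1$ and $z_j$ lies on the axis, Lemma \ref{L3}(ii) gives
$$
b^4\int_{B_j'}|y_2||\nabla V|^2\le C|z_j^\eps-z_j|+o(1)\to0 .
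$$
So $B_j'$ contributes $\Lambda[\varrho_0(\Phi_sz_j^\eps)-\varrho_0(z_j^\eps)]+o(1)$ to the change in $F$.

\emph{The exterior.} Outside the discs $B_j'$ we use Lemma \ref{L3}(iii). Together with (\ref{quartic}), it shows that $H_\eps(T_su_\eps)-H_\eps(u_\eps)$ converges in $C^2(Q)$ to
$$
-\frac12\sum\big(|z_j^s|^4-|z_j|^4\big)+\frac1{2\pi}\int\Big[A_s^0(\jj_z+\nabla\theta_s^0)\cdot(\jj_z+\nabla\theta_s^0)-|\jj_z|^2\Big],
$$
where $A_s^0$ is the limit of $A_s$.

Let $\Theta_z=\sum\arg(y-z_j)$, and write $(\Theta_z+\theta_s^0)\circ(\Phi_s^0)^{-1}=\Theta_{z^s}+g_s$ with $g_0=0$. The function $g_s$ is smooth and single-valued. It is $O(|y|^{-1})$ at infinity, with gradient $O(|y|^{-2})$, and $\partial_{s_j}g_s|_{s=0}=\vartheta_j-\vartheta_j^0$. Since $\jj_{z^s}$ is divergence free, $\int\jj_{z^s}\cdot\nabla g_s=0$. Changing variables back and using (\ref{green}), we see that the last term above equals
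$$
W(z^s)-W(z)+D(s),\qquad D(s)=\frac1{2\pi}\int|\nabla g_s|^2 .
$$
Finally, $|D''(0)|\le C\sigma^2\le\beta$ for small $\sigma$. \qed

\end{document}
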